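\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Bifurcation sets of real polynomials: a short proof]
{A short proof of the Newton polygon description of the bifurcation set of a real polynomial in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{bifurcation set, Newton polygon, Curve Selection Lemma}
\subjclass[2020]{Primary: 32S20, Secondary: 14P10, 58K05}

\begin{abstract}
We give a short proof of the theorem of Ishikawa, Nguyen and Ph\d{a}m which describes the bifurcation set of a Newton non-degenerate real polynomial in two variables. The proof stays in the affine plane, and it needs neither a toric compactification nor a general characterization of atypical values. It also determines the bifurcation set under weaker hypotheses.
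\end{abstract}

\maketitle

\section{Introduction}

Let $f:\R^2\to\R$ be a non-constant polynomial. A {\it trivialization} of $f$ at $c\in\R$ is a $C^\infty$ diffeomorphism
\[
h:f^{-1}(c)\times I\to f^{-1}(I)\quad\text{with}\quad f(h(w,t))=t,\quad h(w,c)=w,
\]
where $I$ is an open interval containing $c$. The fiber is allowed to be empty. The values at which no trivialization exists form the {\it bifurcation set} $B_f$. It contains the finite set $\Sigma_f$ of critical values, and it can be larger because $f$ need not be proper.

For complex polynomials in two variables, the Euler characteristic of the fibers detects the additional values \cite{suzuki,hl}. N\'emethi and Zaharia \cite{nz1} related these values to the Newton polygon, and Ishikawa \cite{ishikawa} treated degenerate polygons. In the real case, general criteria are due to Tib\u{a}r and Zaharia \cite{tz} and to Coste and de la Puente \cite{cp}; later criteria and algorithms appear in \cite{hn,djt,monsalve}. Ishikawa, Nguyen and Ph\d{a}m \cite{inp} showed that, for a non-degenerate real polynomial, the additional values can be read off from the faces of the Newton polygon. Our aim is to prove their theorem by direct arguments.

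We use the notation of \cite{inp}. Write $f=\sum a_{m,n}x^my^n$, $\tilde f=f-f(0,0)$ and $\R^*=\R\setminus\{0\}$. The {\it exponents} of $f$ are the pairs $(m,n)$ with $a_{m,n}\ne0$, and $\varDelta(f)$ is their convex hull. For a non-zero covector $P={}^t(p,q)\in\Z^2$, the function $pm+qn$ takes its minimum $d(P;f)$ over $\varDelta(f)$ on a subset $\varDelta(P;f)$. The sum of the terms of $f$ with exponents in this subset is denoted by $f_P$. When $\varDelta(P;f)$ is a segment, we call it a {\it face} and rescale $P$ so that $p$ and $q$ are coprime. The faces with $\min(p,q)<0$ are sorted into $\Gamma_\infty^+(f)$, $\Gamma_\infty^0(f)$ and $\Gamma_\infty^-(f)$ by the sign of $d(P;f)$. The polynomial $f$ is {\it non-degenerate} on a set of faces if none of the corresponding $f_P$ has a critical point in $(\R^*)^2$.

The members of $\Gamma_\infty^0(f)$ are the {\it bad faces}. Each of them determines a non-constant polynomial $b_P$ by
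\[
f_P(x,y)=b_P(\tau),\qquad \tau=x^{|q|}y^{|p|},
\]
and $f_P$ is {\it Morse} if $b_P'$ and $b_P''$ have no common zero in $\R^*$.

\begin{thm}[{\cite[Theorem 1.1]{inp}}]\label{thm1}
Assume that $\tilde f$ is non-degenerate on $\Gamma_\infty^+(\tilde f)\cup\Gamma_\infty^-(\tilde f)$ and that $f_P$ is Morse for every bad face. A real number $c$ belongs to $B_f$ exactly when it satisfies at least one of these conditions:
\begin{itemize}
\item[(i)] $c\in\Sigma_f$;
\item[(ii)] $c=f(0,0)$, and $\tilde f_P$ has a zero in $(\R^*)^2$ for some face $\varDelta(P;\tilde f)\in\Gamma_\infty^+(\tilde f)$;
\item[(iii)] $c=b_P(\tau_0)$ and $b_P'(\tau_0)=0$ for some bad face $\varDelta(P;f)$ and some $\tau_0\in\R^*$.
\end{itemize}
\end{thm}

We quote \cite{inp} from its arXiv text, which we have not compared with the journal version. That text imposes the non-degeneracy on $f$, although its proof uses it for $\tilde f$. The two hypotheses agree when $f(0,0)=0$. When $f(0,0)\neq0$, the set $\Gamma_\infty^+(f)$ is empty, and the hypothesis on $f$ alone does not make (ii) sufficient; see Example~\ref{ex2}. The next theorem determines $B_f$ under either hypothesis, since it assumes nothing about $\Gamma_\infty^+$.

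\begin{thm}\label{thm2}
Assume that $f$ is non-degenerate on $\Gamma_\infty^-(f)$ and that, for every bad face, each critical point of $b_P$ in $\R^*$ is a local extremum. Then $c\in B_f$ exactly when $c$ satisfies {\rm (i)}, {\rm (iii)} or
\begin{itemize}
\item[(ii$'$)] $c=f(0,0)$, and $f^{-1}(c)\cap(\R^*)^2$ contains a sequence tending to infinity along which every term of $\tilde f$ tends to $0$.
\end{itemize}
\end{thm}

Condition (ii$'$) always implies (ii), and the two are equivalent under the hypotheses of Theorem~\ref{thm1} (Lemma~\ref{lem:compare}). The weakening of the Morse condition was already noted in \cite[Remark 3.5]{inp}.

The proof in \cite{inp} builds a toric compactification and examines the fibers case by case along its divisors. It then invokes the theorem of \cite{tz,cp} that a regular value in $B_f$ comes from ``cleaving'' or ``vanishing'' at infinity. We use none of these steps. Each of (ii$'$) and (iii) contradicts a trivialization by a one-paragraph connectedness argument. For the converse we construct a trivialization which, far from the origin, preserves $x^2+y^2$ except in at most two thin regions along an axis. In those regions it preserves arc length along the fibers. Beyond elementary differential topology, we need only the finiteness of $\Sigma_f$ and the Curve Selection Lemma.

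Several ingredients have earlier sources. Lemma~\ref{lem:control} is the standard $\rho$-regularity argument \cite{nz1,drt}. Lemma~\ref{lem:tangent} is a two-variable real form of the computation in \cite{nz1}; see \cite{cdt} for real mappings. That method, which is also mentioned in \cite[Section 3]{inp}, bounds $B_f$ from above but leaves the value $f(0,0)$ undecided. The obstructions in Lemmas~\ref{lem:ii} and~\ref{lem:iii} are instances of the phenomena found in \cite{tz,cp}, and the triviality of a family of smooth curves diffeomorphic to lines is used in \cite{tz}. Our thin regions resemble the ``glacial tongues'' of \cite{gw}.

Section~2 collects the tools. We prove Theorem~\ref{thm2} in Section~3. In Section~4 we deduce Theorem~\ref{thm1} and close with two examples.

\section{Preliminaries}

Suppose that $f(0,0)\ne0$. Then $f_P$ equals $\tilde f_P$, $\tilde f_P+f(0,0)$ or $f(0,0)$ according as $d(P;\tilde f)$ is negative, zero or positive. So passing from $f$ to $\tilde f$ leaves $\Gamma_\infty^-$ and its face functions unchanged, and it shifts each $b_P$ by a constant. A bad face disappears only if $b_P=f(0,0)+a\tau^k$, which has no critical point in $\R^*$. Therefore, {\it in all lemmas and proofs below we assume that $f(0,0)=0$.} We are also free to exchange $x$ and $y$, to change their signs, and to replace $(f,c)$ by $(-f,-c)$.

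We write $z=(x,y)$, and $z\to\infty$ means $|z|\to\infty$. Put
\[
M(x,y)=\sum_{a_{m,n}\ne0}(x^my^n)^2.
\]
Then $f^2$ is bounded by a constant multiple of $M$. The last requirement in (ii$'$) says that $M$ tends to $0$ along the sequence.

\subsection{Curves at infinity}

We use the Curve Selection Lemma in the following form.

\begin{lemma}[\cite{milnor,nz2}]\label{lem:csl}
Let $A\subset\R^2$ be semialgebraic and let $\varphi$ be a polynomial. Suppose that $z_k\in A$, $z_k\to\infty$ and $\varphi(z_k)\to c\in\R$. Then there is a curve $\gamma:(0,s_0)\to A$, with coordinates meromorphic at $s=0$, such that $\gamma(s)\to\infty$ and $\varphi(\gamma(s))\to c$ as $s\to0$.
\end{lemma}

This is the usual lemma applied to the image of $A\setminus\{0\}$ under $z\mapsto(z/|z|^2,\varphi(z))$. If $\gamma$ is not contained in a coordinate axis, then
\begin{equation}\label{eq:curve}
\gamma(s)=(x_0s^p+\cdots,\ y_0s^q+\cdots),\qquad x_0y_0\ne0,\quad \min(p,q)<0.
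\end{equation}
Put $P={}^t(p,q)$ and $d=d(P;f)$. Substituting term by term, we obtain
\begin{equation}\label{eq:expand}
\lim_{s\to0}s^{-d}f(\gamma(s))=f_P(x_0,y_0),\qquad 0<\lim_{s\to0}s^{-2d}M(\gamma(s))<\infty.
\end{equation}
The first formula remains true when $x\partial_x$ or $y\partial_y$ is applied to both $f$ and $f_P$.

\subsection{Horns}\label{sec:horns}

Suppose that $x$ divides $f$, and let $\lambda\geq0$ be the maximum of $n/m$ over the exponents of $f$. On the half-plane $y>0$ we use the coordinates $(\xi,y)$, where $\xi=xy^\lambda$. In these coordinates $f$ becomes
\[
G(\xi,y)=\sum a_{m,n}\,\xi^m y^{n-\lambda m}.
\]
Every term has $m\geq1$ and $n-\lambda m\leq0$, and at least one has $n=\lambda m$. Hence
\begin{equation}\label{eq:limit}
G(\xi,y)\longrightarrow g(\xi):=\sum_{n=\lambda m}a_{m,n}\,\xi^m\qquad(y\to+\infty),
\end{equation}
uniformly on compact intervals, and likewise $\partial_\xi G\to g'$. The polynomial $g$ is non-constant and $g(0)=0$.

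A {\it horn} is a set
\[
H=\{\xi_1\leq\xi\leq\xi_2,\ y\geq R\},\qquad \xi_1<\xi_2,\quad R>0.
\]
It is closed in $\R^2$, and $x$ is bounded on it. Its boundary consists of the compact {\it base} $y=R$ and the two {\it sides} $\xi=\xi_1$ and $\xi=\xi_2$.

If $x$ does not divide $f$, then $M\geq y^{2n}$ for some $n\geq1$. Together with the form of the terms of $G$, this shows that, for any $f$ and any sequence $z_k=(x_k,y_k)$ with $y_k\to+\infty$,
\begin{equation}\label{eq:small}
M(z_k)\to0\quad\Longleftrightarrow\quad x\text{ divides }f\ \text{ and }\ x_ky_k^\lambda\to0.
\end{equation}

\subsection{A sufficient condition for triviality}

\begin{lemma}\label{lem:control}
Let $I$ be an open interval which contains $c$ and no critical value, and let $W=f^{-1}(I)\cap\{|z|>r\}$ for some $r>0$. Suppose that a smooth function $\rho:W\to\R$ satisfies $df\wedge d\rho\ne0$ everywhere, and that $\rho(z)\to\infty$ as $z\to\infty$ in $W$. Then $c\notin B_f$.
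\end{lemma}

\begin{proof}
The equations $Vf=1$ and $V\rho=0$ define a smooth vector field on $W$. Patching it with $\nabla f/|\nabla f|^2$, we get a vector field $V$ on $f^{-1}(I)$ with $Vf=1$ everywhere and $V\rho=0$ for $|z|\geq r+1$.

Consider a piece of trajectory on which $f$ stays in a compact interval $J\subset I$. Wherever $|z|\geq r+1$ on this piece, $\rho$ equals either its initial value or one of its values on the compact set $f^{-1}(J)\cap\{|z|=r+1\}$. So the piece is bounded. Hence every trajectory extends over all of $I$, and the flow of $V$ gives a trivialization.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

The proof consists of four lemmas. The first two produce elements of $B_f$.

\begin{lemma}\label{lem:ii}
If $c=0$ satisfies {\rm (ii$'$)}, then $0\in B_f$.
\end{lemma}

\begin{proof}
Let $z_k=(x_k,y_k)$ be a sequence as in (ii$'$). Passing to a subsequence and using the symmetries, we may assume that $y_k\to+\infty$. Then $x$ divides $f$ by \eqref{eq:small}.

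Suppose that $h$ is a trivialization at $0$, over an interval $I$. Then $f^{-1}(0)$ is a smooth curve, so the $y$-axis is one of its connected components. On the segment from $(0,y_k)$ to $z_k$ we have $M\leq M(z_k)$, so this segment lies in $f^{-1}(I)$ for large $k$. The retraction $h(w,t)\mapsto w$ carries it to a path in $f^{-1}(0)$ from $(0,y_k)$ to $z_k$. This is impossible, because $x_k\ne0$.
\end{proof}

\begin{lemma}\label{lem:iii}
If $b_P$ has a local extremum at $\tau_0\in\R^*$ for some bad face, then $c=b_P(\tau_0)$ belongs to $B_f$.
\end{lemma}

\begin{proof}
By the symmetries we may assume that $q<0$, that the extremum is a minimum and, since $p$ or $q$ is odd, that $\tau_0>0$. Every exponent satisfies $|q|n\leq pm$, with equality on the face. Hence $x$ divides $f$, $\lambda=p/|q|$ and $g(\xi)=b_P(\xi^{|q|})$. So $g$ has a strict local minimum, with value $c$, at some $\xi_0>0$.

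Choose $\xi_1<\xi_0<\xi_2$ and $\ve>0$ such that $g\geq c$ on $[\xi_1,\xi_2]$ and $g>c+\ve$ at both endpoints. By \eqref{eq:limit}, for large $R$ the corresponding horn $H$ satisfies
\[
f>c+\ve\quad\text{on its sides.}
\]

Suppose that $h$ is a trivialization at $c$. Decrease $\ve$ so that $h$ is defined over $J=[c-\ve,c+\ve]$. The points $z_k\in H$ with $(\xi,y)=(\xi_0,k)$ satisfy $f(z_k)\to c$, so $z_k=h(w_k,t_k)$ with $t_k\in J$ for large $k$. The map $h:f^{-1}(c)\times J\to f^{-1}(J)$ is a homeomorphism between closed subsets of Euclidean spaces, and $J$ is compact. Hence $w_k\to\infty$, and the arcs $h(\{w_k\}\times J)$ eventually miss any given compact set, in particular the base of $H$. They also miss the sides, since $f\leq c+\ve$ on them. As they contain $z_k$, they lie in $H$.

Thus the points $h(w_k,c-\ve)$ tend to infinity inside $H$, and $f=c-\ve$ at each of them. This contradicts \eqref{eq:limit}, because $g\geq c$ on $[\xi_1,\xi_2]$.
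\end{proof}

The other two lemmas supply the function $\rho$ for Lemma~\ref{lem:control}. The candidate $x^2+y^2$ fails precisely on the set
\[
T=\{z\in\R^2\mid y\,\partial_xf=x\,\partial_yf\}.
\]

\begin{lemma}\label{lem:tangent}
Suppose that $f$ is non-degenerate on $\Gamma_\infty^-(f)$ and that $c$ does not satisfy {\rm (iii)}. If $z_k\in T$, $z_k\to\infty$ and $f(z_k)\to c$, then $M(z_k)\to0$.
\end{lemma}

\begin{proof}
Otherwise, for some $\delta>0$, Lemma~\ref{lem:csl} gives a curve $\gamma\to\infty$ in $T\cap\{M\geq\delta\}$ with $f(\gamma)\to c$. If $\gamma$ were contained in an axis, then $f$ would be constant, hence zero, on that axis, and $M$ would vanish there too. So $\gamma$ has the form \eqref{eq:curve}. We may assume that $q\leq p$, so that $q<0$. Since $M\geq\delta$, \eqref{eq:expand} gives $d\leq0$.

Let $\alpha$ and $\beta$ be the values of $x\partial_xf_P$ and $y\partial_yf_P$ at $(x_0,y_0)$. If $d<0$, then $f_P(x_0,y_0)=0$ by \eqref{eq:expand}. So in every case Euler's identity gives
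\[
p\alpha+q\beta=d\cdot f_P(x_0,y_0)=0.
\]
Along $\gamma$ we have $x\partial_xf=(x/y)^2\,y\partial_yf$. Dividing by $s^d$ and letting $s\to0$, we get $\alpha=\kappa\beta$, where $\kappa=(x_0/y_0)^2$ if $p=q$, and $\kappa=0$ if $p>q$. In both cases $p\alpha+q\beta=q(1+\kappa)\beta$. Hence $\alpha=\beta=0$.

Thus $f_P$ has a critical point in $(\R^*)^2$. A non-constant monomial has none, so $\varDelta(P;f)$ is a face. The non-degeneracy excludes $d<0$. So the face is bad, and $c=f_P(x_0,y_0)$ by \eqref{eq:expand}. Since the monomial $\tau$ has no critical point in $(\R^*)^2$, the derivative $b_P'$ vanishes at $\tau(x_0,y_0)$. This is (iii), a contradiction.
\end{proof}

\begin{lemma}\label{lem:horn}
Suppose that $x$ divides $f$ and that $c=0$ satisfies neither {\rm (i)} nor {\rm (ii$'$)}. Then there are a horn $H=\{|\xi|\leq\delta,\ y\geq R\}$, a number $\ve>0$ and a smooth function $\rho$ on $H\cap\{|f|<\ve\}$ such that
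\[
|f|\geq\ve\ \text{ on the sides of }H,\qquad df\wedge d\rho\ne0,\qquad \rho\geq y-R.
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $g([-\delta,\delta])$ misses $\Sigma_f$, and such that neither $g$ nor $g'$ vanishes for $0<|\xi|\leq\delta$. For large $R$ and small $\ve$, \eqref{eq:limit} shows that $H$ contains no critical point of $f$ and that $|f|\geq\ve$ on the sides.

For large $R$, moreover, $f$ has no zero in $H$ off the $y$-axis. Indeed, a sequence of such zeros with $y_k\to\infty$ would satisfy $g(\xi_k)\to0$, hence $\xi_k\to0$, and \eqref{eq:small} would give (ii$'$). Fix such an $R$. On the axis $\partial_yf=0$, so $\partial_xf\ne0$. Therefore $f$ is positive on one of the halves $H\cap\{x>0\}$, $H\cap\{x<0\}$ and negative on the other. On the base, $f$ has a single zero, which is simple. So after decreasing $\ve$, each $t\in I=(-\ve,\ve)$ is attained at exactly one point $\sigma(t)$ of the base, $\partial_xf\neq0$ at this point, and $\sigma$ is smooth.

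The set $C_t=H\cap f^{-1}(t)$ is thus a smooth curve, closed in $\R^2$, whose only boundary point is $\sigma(t)$. Its component through $\sigma(t)$ must be an unbounded half-line, so this component has a point at every height $y\geq R$. We claim that there is no other component.

For $t=0$ this has been shown. For $t\ne0$, choose $\eta\in(0,\delta)$ with $|g|<|t|$ on $[-\eta,\eta]$. For large $y$ we then have $|G|<|t|$ when $|\xi|\leq\eta$, and $\partial_\xi G\ne0$ when $\eta\leq|\xi|\leq\delta$. Since $C_t$ lies in one half of $H$, it has at most one point at each large height. Any other component of $C_t$ is therefore bounded, hence a circle. The disc enclosed by this circle lies in $H$, because $H$ is convex in the coordinates $(\xi,y)$. As $f$ is constant on the circle, it has a critical point in the disc. This contradiction proves the claim.

Let $\psi(t,\ell)$ be the point of $C_t$ at arc length $\ell$ from $\sigma(t)$. By the claim,
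\[
\psi:I\times[0,\infty)\to H\cap f^{-1}(I)
\]
is bijective. It is smooth, being given by the flow of a unit vector field tangent to the fibers. It is a local diffeomorphism, because $df(\partial_t\psi)=1$ while $\partial_\ell\psi$ is a non-zero vector in $\ker df$. Its inverse has the form $(f,\rho)$, and this $\rho$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Each of (i), (ii$'$) and (iii) implies $c\in B_f$, by the inclusion $\Sigma_f\subset B_f$ and Lemmas~\ref{lem:ii} and~\ref{lem:iii}.

Suppose that $c$ satisfies none of them. If $c=0$, use Lemma~\ref{lem:horn} and the symmetries to choose a horn around each coordinate half-axis on which $f$ vanishes identically. Since $0\notin\Sigma_f$, the product $xy$ does not divide $f$, so we get either no horns or two disjoint ones. If $c\ne0$, choose no horns. Put
\[
W=\{z\in\R^2\mid |f(z)-c|<\ve,\ |z|>r\}.
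\]

For small $\ve$ and large $r$, every point of $T\cap W$ lies in a chosen horn. Otherwise there is a sequence $z_k\in T$ outside the horns with $z_k\to\infty$ and $f(z_k)\to c$. Lemma~\ref{lem:tangent} gives $M(z_k)\to0$, so $c=0$. Up to a subsequence and a symmetry, $y_k\to+\infty$. Then \eqref{eq:small} places $z_k$ in a chosen horn for large $k$, a contradiction.

Decreasing $\ve$ and increasing $r$, we may also assume that $(c-\ve,c+\ve)$ misses $\Sigma_f$ and that $W$ misses the sides and bases of the horns. Each horn then meets $W$ in a subset which is open and closed in $W$. Define $\rho$ on these subsets by Lemma~\ref{lem:horn}, and put $\rho=x^2+y^2$ on the rest of $W$. Lemma~\ref{lem:control} gives $c\notin B_f$.
\end{proof}

\section{Proof of Theorem~\ref{thm1} and examples}

It remains to express (ii$'$) in terms of faces.

\begin{lemma}\label{lem:compare}
Condition {\rm (ii$'$)} implies {\rm (ii)}. The converse holds if $f$ is non-degenerate on $\Gamma_\infty^+(f)$.
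\end{lemma}

\begin{proof}
Assume (ii$'$), and apply Lemma~\ref{lem:csl} with $A=f^{-1}(0)\cap(\R^*)^2$ and $\varphi=M$. For the resulting curve, \eqref{eq:expand} gives $d>0$ and $f_P(x_0,y_0)=0$. In particular $f_P$ is not a monomial, so $\varDelta(P;f)\in\Gamma_\infty^+(f)$ and (ii) holds.

Conversely, let $P$ be as in (ii) and put $d=d(P;f)>0$. By the non-degeneracy, the given zero of $f_P$ is a regular point. So $f_P$ has opposite signs at the ends of some compact segment $S\subset(\R^*)^2$. Since $s^{-d}f(s^px,s^qy)\to f_P(x,y)$ as $s\to0$, for each small $s>0$ there is a point $(x_s,y_s)\in S$ such that $f$ vanishes at $z_s=(s^px_s,s^qy_s)\in(\R^*)^2$. We have $z_s\to\infty$ because $\min(p,q)<0$, and $M(z_s)=O(s^{2d})$. This gives (ii$'$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Section~2 we may assume that $f=\tilde f$. A non-degenerate critical point of a function of one variable is a local extremum, so Theorem~\ref{thm2} applies. Lemma~\ref{lem:compare} allows us to replace (ii$'$) by (ii).
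\end{proof}

\begin{ex}\label{ex1}
The function $x^2+y^2$ cannot be used inside the horns. Consider
\[
f=x(2x^2y^2-9xy+12),
\]
compare \cite[Example 3.4]{tz}. Its Newton polygon is a segment, and there is no bad face. The second factor is positive, $x\partial_xf-y\partial_yf=f$, and $\partial_xf=12$ on the $y$-axis. So $f$ has no critical point, and Theorem~\ref{thm1} gives $B_f=\emptyset$. On the other hand, for $x\ne0$ and $u=xy$, the set $T$ is given by
\[
6u(u-1)(u-2)=x^4(4u-9).
\]
It has a branch with $x\to0$ and $u\to1$. This branch tends to infinity, and $f\to0$ along it.
\end{ex}

\begin{ex}\label{ex2}
The non-degeneracy in Theorem~\ref{thm1} has to be imposed on $\tilde f$. Consider
\[
f=1+x\bigl((xy-1)^2+x^2\bigr).
\]
The polygon $\varDelta(f)$ is the triangle with vertices $(0,0)$, $(3,0)$ and $(3,2)$, so $\Gamma_\infty^+(f)=\emptyset$. The only face in $\Gamma_\infty^-(f)$ has $f_P=x^3(1+y^2)$, and the only bad face has $b_P=1+\tau$. Hence $f$ is non-degenerate on $\Gamma_\infty^+(f)\cup\Gamma_\infty^-(f)$ and satisfies the Morse condition.

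For $P={}^t(1,-1)$ we have $d(P;\tilde f)=1$ and $\tilde f_P=x(xy-1)^2$, so $c=1$ satisfies (ii). However, $f^{-1}(1)$ is the $y$-axis, on which $\partial_xf=1$. Thus (i), (ii$'$) and (iii) all fail, and $1\notin B_f$ by Theorem~\ref{thm2}.
\end{ex}

\end{document}
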